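# Restoring Polymorphic Types in Untyped Proofs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A proof assistant that calls an untyped prover through a type encoding must turn the prover's proof, which may be ill-typed throughout, into a typed one. Blanchette, Böhme, Popescu and Smallbone left this reconstruction problem open for their encodings. We determine its complexity. Every quantifier-free refutation of an encoded problem, including superposition with splitting, can be translated into polymorphic higher-order logic (HOL) in polynomial time. The translation rests on a reflection theorem: although HOL cannot quantify over types, it can construct a model of exponentially many instances of its axioms in polynomially many steps. The translation introduces polymorphic definitions, and it must: some superposition refutations with $O(n)$ inferences have no HOL counterpart of size below $2^n$ without them. For the monotonicity-based encodings, definitions become unnecessary if the prover keeps encoded types in a separate sort. If the prover may use quantified lemmas, no elementary bound on reconstruction exists.

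## 1. Introduction

Proof assistants based on polymorphic logics delegate goals to untyped automatic provers. Blanchette, Böhme, Popescu and Smallbone [4] developed sound and complete type encodings for this purpose and implemented them in Isabelle's Sledgehammer tool. The lightest encodings omit the protectors (tags or guards) for *monotonic* types, which include all types known to be infinite.

The proof assistant must still derive the goal in its own kernel. Soundness guarantees that a typed proof exists, but it gives no efficient way to obtain one from the prover's output.

**Example 1.1 (Types as Numbers).** Let $\mathsf{dif}$ denote disequality on the infinite type $\mathit{nat}$, and let $\mathsf Q\langle\alpha\rangle$ be a predicate on types that holds of a type $\mathsf 0$. The following clauses encode true facts and need no protectors:
$$X\approx Y\lor\mathsf{dif}(X,W)\lor\mathsf{dif}(Y,W)\qquad\quad \lnot\mathsf{dif}(W,W)\qquad\quad \mathsf Q(\mathsf 0)$$
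Two inferences yield $\mathsf Q(Y)\lor\mathsf{dif}(Y,\mathsf 0)$. Here $Y$ is a type in one literal and a number in the other, so no annotation can make the clause well-typed.

The authors of [4] report that ill-typed inferences can defeat reconstruction, notably when infinite types are erased, and they leave the problem for further research [4, §7.4, §10]. We solve it. Our main result (Theorem 6.3) is that *for each of their eight sound polymorphic encodings, every quantifier-free refutation can be turned into a HOL refutation of the original problem in polynomial time.*

Figure 1 shows the limits of this result. Both lower bounds are unconditional. They hold for all HOL proofs of the given kind, whether or not these resemble the untyped proof.

| Prover's refutations | HOL without polymorphic definitions | HOL with definitions |
|---|---|---|
| Quantifier-free, two sorts | polynomial (§3) | polynomial |
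| Quantifier-free, untyped | exponential (§4) | polynomial (§6) |
| With quantified lemmas | non-elementary | non-elementary (§7) |

*Figure 1. The cost of reconstruction. The first entry concerns the monotonicity-based encodings.*

After fixing the logics (Section 2), we treat provers that separate encoded types from other terms (Section 3). There a direct, step-by-step translation suffices. We then show that without this separation, every proof method that cannot make polymorphic definitions needs exponential time (Section 4). Next we prove the reflection theorem (Section 5) and deduce the main result (Section 6). Quantified lemmas (Section 7) and related work (Section 8) come last.

## 2. Background: Logics and Encodings

The *size* of a formula or derivation is its number of symbol occurrences. Derivations are sequences of lines, so a line may be used several times.

### 2.1. Polymorphic First-Order Logic

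We use the logic of [4, §2.1]. A signature declares type constructors, including a nullary one $b$, and function and predicate symbols $s:\forall\bar\alpha.\ \bar\sigma\to\varsigma$. Instances are written $s\langle\bar\tau\rangle$. A type argument is a *phantom* if it does not occur in $\bar\sigma\to\varsigma$.

A *problem* $\Phi$ is a finite set of sentences $\forall\bar\alpha.\ \varphi$, where $\varphi$ is in negation normal form and has no type quantifiers. A universal variable is *naked* if it is one side of a positive equation. We write $N$ for the size of $\Phi$, counting its signature (with arities in unary) and the type of every subterm.

**Definition 2.1 (Bounded Monomorphisation).** $\mathbb T_m$ is the set of ground types with at most $m$ distinct subexpressions. $\Phi_m$ is the set of instances of sentences of $\Phi$ by types from $\mathbb T_m$, viewed as a many-sorted problem over the types and symbol instances that occur in it.

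The problem $\Phi_m$ is finite but in general exponentially large. All its types belong to $\mathbb T_{Nm}$. A problem is satisfiable if and only if the set of all its ground-type instances is [4, §6.1].

### 2.2. Type Encodings

The eight encodings are $\mathsf t,\mathsf g,\mathsf{t@},\mathsf{g@},\mathsf{t?},\mathsf{t??},\mathsf{g?},\mathsf{g??}$. Each first inserts tags $\mathsf t\langle\sigma\rangle(u)$ or guards $\mathsf g\langle\sigma\rangle(u)$ and possibly adds typing axioms. It then turns some type arguments into terms and erases the remaining type information. We use three facts from [4, §§3, 4, 6].

- **(E1)** If $\Phi$ is satisfiable, so is its encoding.
- **(E2)** A sentence $\forall\bar\alpha.\ \varphi$ becomes $\forall\bar A.\ \varphi'$. *Type terms*, built from $\bar A$ and the constructors, fill designated *type positions* of symbols and occur nowhere else. Connectives and phantom arguments are kept.
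- **(E3)** The translation of a formula depends on the other formulae only through the types of their naked variables. Extending a problem without adding naked variables or function symbols loses no typing axiom.

The last four encodings are *monotonicity-based*. They keep all type arguments and depend on a set $\mathrm{Inf}$ of types whose instances are infinite in all models of $\Phi$. A type $\sigma$ is *inferred monotonic* if every common instance of $\sigma$ and the type of a naked variable is an instance of a type in $\mathrm{Inf}$. At the types that are not inferred monotonic:

- $\mathsf{t?}$ tags every term;
- $\mathsf{t??}$ tags the naked occurrences of variables and asserts $\mathsf t\langle\sigma\rangle(X)\approx X$ for existential variables;
- $\mathsf{g?}$ relativises every quantifier to a guard;
- $\mathsf{g??}$ relativises the quantifiers of existential and naked variables.

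Let $G_\sigma(u)$ stand for $\mathsf g\langle\sigma\rangle(u)$ or $\mathsf t\langle\sigma\rangle(u)\approx u$, according to the encoding. The typing axioms are universal closures of formulae of three forms: $G_\sigma(f\langle\bar\alpha\rangle(\bar X))$, $\exists X.\ G_\sigma(X)$, and $G_\sigma(X)$ for $\sigma\in V$. Here $V$ is a set of types inferred monotonic. Fact (E1) holds for the largest such $V$, hence for every one. An encoding's parameters are finite and form part of the input.

**Convention 2.2.** For each $\sigma\in\mathrm{Inf}$, the problem contains *order axioms*. These state that a predicate $<_\sigma$, used nowhere else, is a strict partial order on $\sigma$ without maximal elements.

This covers the situation of [4, §7.4], where only the proof assistant knows that $\sigma$ is infinite. The order axioms have no naked variables, so adding them merely enlarges the encoded problem. After reconstruction they can be discharged from the infinity of $\sigma$, using the choice operator to supply $<_\sigma$.

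### 2.3. Untyped Refutations

We write $\Gamma$ for the Skolem form of the encoded problem, with its universal quantifiers dropped. Each Skolem symbol takes the variables $\bar A$ of its sentence, in type positions, and the universal term variables in scope.

**Definition 2.3 (Open Refutation).** An *open refutation* of $\Gamma$ is a sequence of quantifier-free formulae over the signature of $\Gamma$ that ends in $\bot$. Each line is a member of $\Gamma$, an equality axiom, or an instance of one of a fixed complete set of propositional axiom schemes, or it follows from earlier lines by modus ponens or substitution.

With *splitting*, a fresh nullary predicate $p$ may name a quantifier-free formula $\chi$ that contains no names. This adds the axiom $\lnot p\lor\chi$. It also adds the rule that infers $\delta\lor p$ from $\delta\lor\chi$ when $\delta$ and $\chi$ share no variables.

Once their unifiers are written out, proofs by resolution, superposition [1], rewriting and ground instantiation become open refutations with polynomial overhead. Splitting accounts for provers in the style of AVATAR [19].

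By (E2), $\Gamma$ can also be read as having two sorts: $\vartheta$ for type terms and $\iota$ for all other terms [4, §3.4]. An open refutation without splitting is *sorted* if it respects these sorts and contains no equation between $\vartheta$-terms. A two-sorted superposition prover never derives such an equation, because the input contains none.

### 2.4. Higher-Order Logic

HOL is Church's simple type theory with extensionality, choice, infinity and a rule for instantiating type variables [8]. Constants carry type arguments, with phantoms implemented by dummy term arguments. A *HOL refutation* of $\Phi$ derives $\bot$ from the sentences of $\Phi$, taken as axioms.

Derivations may use a fixed definitional library that does not mention the symbols of $\Phi$. They may also make new *definitions*: a constant is defined by a closed term, and a type constructor by a provably nonempty subset of an existing type. A definition is *polymorphic* if it contains a type variable.

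We call a formula *feasibly derivable* if a HOL derivation of it can be computed in time polynomial in the data at hand. Two standard devices of proof complexity [18] will be used throughout.

1. A theorem of ordinary mathematics that quantifies over codes of problems and proofs is derived once, in the library. This applies to the Löwenheim–Skolem theorem, to (E1)–(E3), and to the combinatorial lemmas below.
2. The value of a fixed polynomial-time function at a given argument is feasibly derivable, by following the computation.

## 3. Reconstruction without Definitions: The Two-Sorted Case

In this section the encoding is monotonicity-based. A sorted refutation can still be ill-typed, since it may use one term as a number, a list and a Boolean.

The soundness proof of [4, 6] enlarges each domain with *clones* of its original elements and then identifies all domains. We carry out this construction locally, for the terms and types of one line at a time.

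Call a type *infinite* if it is an instance of a type in $\mathrm{Inf}$, *exempt* if it is an instance of a type in $V$, and *exposed* if it is an instance of the type of a naked variable of $\Phi$. All three properties are preserved by instantiation. By the definition of inferred monotonicity:

- a type that is both exempt and exposed is infinite;
- a naked variable of $\Phi$ that receives no protector has an infinite type.

We identify $\vartheta$-terms with types. A *scope* is a pair $(U,S)$ of finite sets, where $U$ is a set of $\iota$-terms closed under $\iota$-subterms, and $S$ is a set of types containing the argument and result types of all symbol instances in $U$. The *scope of a formula* is the least scope containing its $\iota$-terms and the argument types of its predicate instances.

**Definition 3.1 (View).** A *view* of $(U,S)$ consists of HOL variables $x_{u\sigma}:\sigma$ and Boolean variables $o_{u\sigma},g_{u\sigma},e_{uv}$, for $u,v\in U$ and $\sigma\in S$, subject to these conditions:

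- **(V1)** $e$ is an equivalence relation, and $e_{uv}$ implies $x_{u\sigma}=x_{v\sigma}$, $o_{u\sigma}=o_{v\sigma}$ and $g_{u\sigma}=g_{v\sigma}$.
- **(V2)** $o_{u\sigma}\land o_{v\sigma}\land x_{u\sigma}=x_{v\sigma}$ implies $e_{uv}$.
- **(V3)** $o_{u\sigma}\to g_{u\sigma}$ holds, and so does the converse if $\sigma$ is exposed. If $\sigma$ is exempt, $g_{u\sigma}$ holds. If $\sigma$ is infinite, $o_{u\sigma}$ holds.
- **(V4)** If $u=f(\bar\sigma,u_1,\dots,u_n)$ with $f\ne\mathsf t$ and $f\langle\bar\sigma\rangle:\tau_1\times\dots\times\tau_n\to\tau$, then $o_{u\tau}$ holds and $x_{u\tau}=f\langle\bar\sigma\rangle(x_{u_1\tau_1},\dots,x_{u_n\tau_n})$.
- **(V5)** If $u=\mathsf t(\sigma,v)$, then $x_{u\sigma}=x_{v\sigma}$, $\ g_{v\sigma}\to e_{uv}$ and $\lnot g_{v\sigma}\to o_{u\sigma}$.

Thus $x_{u\sigma}$ is the value of $u$ when used at type $\sigma$, and $o_{u\sigma}$ says that $u$ is an original there rather than a clone.

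Skolem symbols in (V4) need no definitions. From each sentence, choice yields a tuple of typed Skolem functions, and one choice term of polynomial size denotes this tuple. The Skolem symbols of the typing axioms may denote arbitrary elements.

**Lemma 3.2 (Extension).** *If one scope is included in another, it is feasibly derivable from $\Phi$ that every view of the first extends to a view of the second.*

*Proof.* We add first the types and then the terms, one at a time, with subterms first.

*Adding a type $\sigma$.* If $\sigma$ is infinite, choose the $x_{u\sigma}$ successively so that $x_{u\sigma}=x_{v\sigma}\leftrightarrow e_{uv}$, and make all $o_{u\sigma}$ and $g_{u\sigma}$ true. Otherwise, give all $x_{u\sigma}$ the same value, make the $o_{u\sigma}$ false, and make the $g_{u\sigma}$ true exactly if $\sigma$ is exempt. Condition (V3) holds because $\sigma$ is then not both exempt and exposed.

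*Adding a term $u$.* There are three operations, each of which preserves (V1)–(V3).

- To *merge* $u$ with $v\in U$, copy all variables of $v$.
- To make $u$ *new*, make it inequivalent to every $v\in U$. At each infinite type, give it a fresh value and make $o$ and $g$ true. At every other type, give it any value, make $o$ false, and make $g$ true exactly if the type is exempt.
- To make $u$ *the original $a$ at $\tau$*, merge it with some $v$ satisfying $o_{v\tau}\land x_{v\tau}=a$. If there is no such $v$, make $u$ new, except that $x_{u\tau}=a$ and $o_{u\tau},g_{u\tau}$ are true.

A variable is made new. A term as in (V4) is made the original with the required value. A term $\mathsf t(\sigma,v)$ is merged with $v$ if $g_{v\sigma}$ holds, and is otherwise made the original $x_{v\sigma}$ at $\sigma$.

Each addition involves $O(|U|)$ cases and polynomially many conditions. Its conclusion is a single existential formula, so the cases of successive additions do not multiply. ∎

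**Theorem 3.3 (Two-Sorted Reconstruction).** *For each monotonicity-based encoding, a sorted open refutation of $\Gamma$ can be transformed in polynomial time into a HOL refutation of $\Phi$ that makes no definitions.*

*Proof.* For a line $\varphi$, obtain $\varphi^*$ by replacing $u\approx v$ with $e_{uv}$, $\ \mathsf g(\sigma,u)$ with $g_{u\sigma}$, and $p(\bar\sigma,\bar u)$ with $p\langle\bar\sigma\rangle(x_{u_1\tau_1},\dots,x_{u_n\tau_n})$, where the $\tau_i$ are the argument types. For each line we derive

> every view of the scope of $\varphi$ satisfies $\varphi^*$.

By Lemma 3.2, it suffices to derive this for a larger scope. For the last line, the statement yields $\bot$.

**Propositional steps.** The translation commutes with connectives. For modus ponens, use the union of the scopes of the premises.

**Equality axioms.** Congruence for a function symbol follows from (V1), (V4) and (V2). For tags, $e_{vv'}$ gives $g_{v\sigma}=g_{v'\sigma}$. By (V5), the two tagged terms are then either equivalent to $v$ and $v'$, or originals with equal values. In both cases they are equivalent. The remaining axioms follow from (V1).

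**Substitution.** Suppose $\varphi\theta$ is inferred from $\varphi$. In the statement for $\varphi$, instantiate the type variables according to $\theta$. Then instantiate $x_{u\sigma}$ by $x_{u\theta,\sigma\theta}$, and likewise for $o$, $g$ and $e$. This turns $\varphi^*$ into $(\varphi\theta)^*$. Every view condition for $\varphi$ becomes a view condition for $\varphi\theta$, since the three properties of types are preserved by instantiation.

**Input formulae.** Such a line is the erasure of a well-typed formula $\gamma$. Enlarge the scope by the types of all terms of $\gamma$. Let $\gamma_0$ result from $\gamma$ by removing the tags and replacing the guards with $\top$. Its universal closure is feasibly derivable from $\Phi$.

Instantiate each variable $X:\sigma$ of $\gamma_0$ by $x_{X\sigma}$. By (V4) and (V5), each term $u:\sigma$ of $\gamma$, with its tags removed, then has the value $x_{u\sigma}$. We derive $\gamma^*$ from $\gamma_0$ by induction on the formula, assuming $g_{X\sigma}$ within the scope of a guard on $X$.

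Predicate literals from $\Phi$ are unchanged, and disequations follow from (V1). A positive equation from $\Phi$ follows from (V2), because both its sides are originals:

- A function term is an original by (V4). If tagged, it remains one by (V3) and (V5).
- A tagged variable is naked in $\Phi$, so its type is exposed. Both cases of (V5) then give an original.
- An untagged variable either has an infinite type or is guarded at an exposed type, and (V3) applies.

The remaining atoms have the form $G_\sigma(u)$, where $u$ is a function term (possibly a Skolem term) or $\sigma$ is exempt. They follow from (V3)–(V5). ∎

**Remark 3.4.** Theorem 3.3 also accommodates a prover that interprets $\iota$ as the integers. Put $\mathit{int}$ in $\mathrm{Inf}$. Each universal arithmetic lemma used by the prover is then the encoding of a sentence about $\mathit{int}$, and adding that sentence to $\Phi$ changes no protectors. Reconstruction thus reduces to deriving the arithmetic lemmas themselves.

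## 4. The Need for Polymorphic Definitions

We now expand Example 1.1. Let $n\ge4$. The problem $\Theta_n$ has nullary type constructors $\mathsf 0,\mathsf 1,\mathit{nat}$ and predicates $\mathsf Q_0,\dots,\mathsf Q_n$, each with $n$ phantom type arguments and no term arguments. It describes a binary counter that inspects every digit between increments:

$$\begin{array}{lll}
\text{start} & \mathsf Q_0\langle\mathsf 0^n\rangle\\
\text{scan}_{i,d} & \mathsf Q_{i-1}\langle\bar\alpha,d,\bar\beta\rangle\to\mathsf Q_i\langle\bar\alpha,d,\bar\beta\rangle & 1\le i\le n,\ |\bar\alpha|=i-1,\ d\in\{\mathsf 0,\mathsf 1\}\\
\text{inc}_k & \mathsf Q_n\langle\bar\alpha,\mathsf 0,\mathsf 1^k\rangle\to\mathsf Q_0\langle\bar\alpha,\mathsf 1,\mathsf 0^k\rangle & 0\le k<n\\
\text{stop} & \lnot\mathsf Q_n\langle\mathsf 1^n\rangle
\end{array}$$

It also contains the order axioms for $\mathit{nat}$ and the following facts, whose variables all have type $\mathit{nat}$:

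$$\begin{array}{ll}
\text{(N1)} & X\approx Y\lor\mathsf{dif}(X,W)\lor\mathsf{dif}(Y,W)\\
\text{(N2)} & \lnot\mathsf{dif}(W,W)\\
\text{(N3)} & \lnot\mathsf{mem}(X,Y,Z)\lor\lnot\mathsf{dif}(X,Y)\lor\lnot\mathsf{dif}(X,Z)\\
\text{(N4)} & \mathsf{mem}(Y,Y,Z),\qquad \mathsf{mem}(Z,Y,Z)
\end{array}$$

These facts are true when $\mathsf{dif}$ is disequality and $\mathsf{mem}(X,Y,Z)$ means $X\in\{Y,Z\}$. With $\mathrm{Inf}=\{\mathit{nat}\}$, every type is inferred monotonic, so the monotonicity-based encodings add no protectors.

**Lemma 4.1 (Short Untyped Refutation).** *For a suitable Knuth–Bendix order and selection function, these encodings of $\Theta_n$ have a superposition refutation with $O(n)$ inferences and size $O(n^2)$.*

*Proof.* We use the calculus of [1], with ordered resolution and factoring for predicates and deletion of duplicate literals. Give $\mathsf 0$ and $\mathsf 1$ weight $n+3$ and everything else weight $1$. Let $\mathsf Q_n\succ\dots\succ\mathsf Q_0$ and $\mathsf 1\succ\mathsf 0$ in the precedence. Whenever an inference below uses a negative literal of a clause, that literal is selected. Nothing else is selected.

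For positive literals, recall that a term cannot lie below one that is lighter or that lacks one of its variables.

**Scanning.** Fix $i$, and let $[u]$ abbreviate $(A_1,\dots,A_{i-1},u,A_{i+1},\dots,A_n)$. Superpose (N1), with $X:=d$, into the positive literal of $\text{scan}_{i,d}$. This is allowed because $\mathsf{dif}(d,W)$ lacks $Y$ and $\mathsf{dif}(Y,W)$ is lighter than $d$. Then resolve $\mathsf{dif}(d,W)$ with (N2). The instance $\mathsf{dif}(d,d)$ is the heaviest atom, and the result is
$$\lnot\mathsf Q_{i-1}[d]\lor\mathsf Q_i[Y]\lor\mathsf{dif}(Y,d).$$
Repeat both steps on the negative literal. Then factor the two $\mathsf{dif}$ literals, which are the heaviest, to get
$$\lnot\mathsf Q_{i-1}[Y]\lor\mathsf Q_i[Y]\lor\mathsf{dif}(Y,d).$$
Resolve these clauses, for $d=\mathsf 0$ and $d=\mathsf 1$, with the $\mathsf{dif}$ literals of (N3). Factoring the $\mathsf Q_i$ literals gives
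$$\lnot\mathsf{mem}(A_i,\mathsf 0,\mathsf 1)\lor\lnot\mathsf Q_{i-1}(\bar A)\lor\mathsf Q_i(\bar A).$$

**Counting.** Let $M_j=\bigvee_{i\le j}\lnot\mathsf{mem}(A_i,\mathsf 0,\mathsf 1)$ and
$$C_k\;=\;M_{n-k}\lor\lnot\mathsf Q_0(A_1,\dots,A_{n-k},\mathsf 0^k)\lor\mathsf Q_n(A_1,\dots,A_{n-k},\mathsf 1^k).$$
Chaining the $n$ clauses obtained by scanning gives $C_0$. Given $C_k$, resolve its last $\mathsf{mem}$ literal with each clause of (N4), which sets $A_{n-k}$ to $\mathsf 0$ or to $\mathsf 1$. Resolve the positive literal of the first result with $\text{inc}_k$. Resolve the outcome with the $\lnot\mathsf Q_0$ literal of the second result. This gives $C_{k+1}$. Finally, $C_n$ contradicts start and stop.

In these inferences the positive $\mathsf Q$ literal exceeds the negative one, by precedence or lexicographically. It is never below a $\mathsf{mem}$ literal, since it contains either two variables or at least three digits. ∎

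**Lemma 4.2 (Long Typed Refutations).** *Every HOL refutation of $\Theta_n$ without polymorphic definitions contains at least $2^n$ distinct instances of the $\mathsf Q_i$.*

*Proof.* An *atom* is an expression $\mathsf Q_i\langle\bar\sigma\rangle$ with arbitrary HOL types $\bar\sigma$. Draw an edge from $a$ to $a'$ if $a\to a'$ is an instance of a scan or inc axiom. An atom is *binary* if all its arguments are $\mathsf 0$ or $\mathsf 1$. Its *value* is then the number they spell.

Edges change only digits, and each edge increases the index of $\mathsf Q$ by one modulo $n+1$. If the $i$th argument is not a digit, no edge leads from index $i-1$ to index $i$. Hence a path from a nonground atom stays among nonground atoms and has at most $n$ edges.

Suppose a refutation contains fewer than $2^n$ binary atoms. Then some $c<2^n$ is not the value of any of them. Call a truth assignment $v$ to all atoms *admissible* if

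1. a ground atom is true exactly when it is binary with value below $c$;
2. every edge from a true nonground atom leads to a true atom.

Making all nonground atoms false gives one such assignment.

Interpret atoms by $v$, the types $\mathsf 0$ and $\mathsf 1$ as singletons, and the library and the symbols on $\mathit{nat}$ in the standard way. We show by induction that each line is true for every admissible $v$ and every interpretation of its type and term variables. This is impossible for $\bot$.

All rules other than type instantiation are sound for each fixed $v$, because they treat atoms as distinct Boolean constants. A definition without type variables has a meaning independent of $v$. The nonground counter axioms hold by condition 2. The ground ones hold whenever they occur, because they do not involve the value $c$.

Now let $\lambda\theta$ be inferred from $\lambda$ by type instantiation, and let $v$ be admissible. It suffices to find an admissible $v'$ with $v'(a)=v(a\theta)$ for all atoms $a$ of $\lambda$. Let $v'$ agree with $v$ on ground atoms. Let a nonground atom be true under $v'$ if it is reachable, by zero or more edges, from a nonground atom $a$ of $\lambda$ with $v(a\theta)$ true. Then $v'$ is admissible, and $v(a\theta)$ implies $v'(a)$.

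Conversely, let $a'$ be an atom of $\lambda$ reachable from such an $a$. Then $a'\theta$ is reachable from $a\theta$ by at most $n$ edges. If $a\theta$ is nonground, $v(a'\theta)$ holds by condition 2. Otherwise $a\theta$ is binary with value below $c$, so $a'\theta$ is binary with value at most $c$. Since $a'\theta$ occurs in the refutation, its value differs from $c$. Hence $v(a'\theta)$ holds again. ∎

Together, the two lemmas give the following.

**Theorem 4.3 (Exponential Gap).** *Every monotonicity-based encoding of $\Theta_n$ has a superposition refutation of size $O(n^2)$. Every HOL refutation of $\Theta_n$ without polymorphic definitions has size at least $2^n$.*

The argument of Lemma 4.2 applies equally to natively polymorphic superposition, whose inferences are sound for fixed $v$ once their premises are instantiated. Encoding the types can therefore make superposition proofs exponentially shorter than native support does.

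For open refutations, the gap arises with all eight encodings. Drop the facts about $\mathit{nat}$, and use $A\approx\mathsf 0\lor A\approx\mathsf 1$ in place of $\mathsf{mem}(A,\mathsf 0,\mathsf 1)$.

## 5. Reflecting Types in Higher-Order Logic

Blanchette et al. suggest combining a formal soundness proof with a verified proof checker [4, §7.4]. For polymorphic problems this meets an obstacle. The soundness theorem needs a model of $\Phi$ as a single HOL object, whereas the axioms of $\Phi$ speak about infinitely many HOL types. We show that a model of $\Phi_m$ can nevertheless be constructed feasibly. The idea is to describe types by programs and to run these programs through a chain of polymorphic definitions.

Fix $\Phi$ and $m\ge1$, and put
$$r=N,\qquad h_0=rm(N+1)+r,\qquad h=h_0+rN(N+1),\qquad L=2h+r.$$

### 5.1. Programs and Tables

**Definition 5.1 (Program).** A *program* is a sequence of $L$ instructions, each of which yields a type. The instruction at position $j$ has one of two forms:

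- $\mathsf{copy}\ i$, where $i<j$, *uses* position $i$ and yields its type;
- $\mathsf{make}\ k$, where $k$ is a constructor of arity $a<j$, *uses* positions $j-a,\dots,j-1$ and yields $k$ applied to their types.

The *outputs* are the last $r$ types. A program is *regular* if every position used by a $\mathsf{make}$ holds a $\mathsf{copy}$. It is *short* if it is regular and its last $r$ instructions copy positions at most $h$.

An *expression* is a closed HOL term $t$ of ground type whose type variables are among $\beta_1,\dots,\beta_r$. Its instances are written $t\langle\bar\sigma\rangle$. Tuples of fewer than $r$ types are padded with $b$.

**Definition 5.2 (Table).** For an expression $t$, define constants $T_{t,L},\dots,T_{t,0}$, each taking a list of instructions, by
$$\begin{aligned}
T_{t,L}\langle\alpha_1,\dots,\alpha_L\rangle(z)&=t\langle\alpha_{L-r+1},\dots,\alpha_L\rangle,\\
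T_{t,j}\langle\alpha_1,\dots,\alpha_j\rangle(I\cdot z)&=T_{t,j+1}\langle\alpha_1,\dots,\alpha_j,I(\bar\alpha)\rangle(z).
\end{aligned}$$
The second equation is an explicit case distinction over the instructions $I$ allowed at position $j+1$, where $I(\bar\alpha)$ is the type that $I$ yields. Other arguments receive an arbitrary value. Put $T_t=T_{t,0}$.

These definitions have polynomial total size. For any given program $w$, unfolding shows that $T_t(w)$ is the instance of $t$ at the outputs of $w$. We need to reason about all programs at once.

A *template* is a program with holes at some positions. Running it with a fresh type variable at each hole gives its *generic types*. Given several templates with the same holes and the same hole variables, a position is *contested* if their generic types differ there. A *filling* $z$ assigns to each hole an instruction that uses no contested position. We write $u[z]$ for the filled template.

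**Lemma 5.3 (Lifting).** *Let $u_1,\dots,u_q$ be such templates, with generic outputs $\bar\tau_1,\dots,\bar\tau_q$. Let $P$ be a closed term without type variables. From a derivation of $P(t_1\langle\bar\tau_1\rangle,\dots,t_q\langle\bar\tau_q\rangle)$, one can derive*
$$P\bigl(T_{t_1}(u_1[z]),\dots,T_{t_q}(u_q[z])\bigr)\quad\text{for all fillings }z$$
*in time polynomial in $L$, the given derivation and the sizes of the generic types.*

*Proof.* Let $A_j$ state that, for all fillings $z$, $P$ holds of the following arguments. The $e$th argument is $T_{t_e,j}$, instantiated by the first $j$ generic types of $u_e$ and applied to $u_e[z]$ without its first $j$ instructions. The hypothesis gives $A_L$, and $A_0$ is the goal.

We derive $A_j$ from $A_{j+1}$. If position $j+1$ is not a hole, unfold the definitions.

Otherwise, let $\gamma$ be the variable of that hole. It occurs neither in $P$ nor in the earlier generic types. Each instruction $I$ that avoids the contested positions yields the same type $\tau_I$ in all the templates. Instantiating $\gamma$ by $\tau_I$ in $A_{j+1}$ proves $A_j$ for the fillings that put $I$ at this hole. There are at most $L+N$ such instructions, and a case distinction finishes the step. ∎

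### 5.2. Independence of the Program

Different programs can describe the same types, with different sharing. HOL has no equality on types, so it must be shown by other means that the tables agree on such programs.

**Lemma 5.4 (Coherence).** *For each expression $t$, it is feasibly derivable that $T_t(w)=T_t(w')$ for all short programs $w,w'$ with the same outputs.*

*Proof.* Write $w\sim w'$ for $T_t(w)=T_t(w')$. The following changes to a program preserve $T_t$.

- **(R1)** Replace the instruction at a position $p\le2h$ that no instruction uses.
- **(R2)** If position $q$ holds $\mathsf{copy}\ p$, exchange $\mathsf{copy}\ q$ and $\mathsf{copy}\ p$ at a later position.
- **(R3)** Make the same exchange if positions $p$ and $q$ hold $\mathsf{make}\ k$ with $k$ of arity $a$, $\ p<q-a$, and position $q-l$ holds $\mathsf{copy}\ (p-l)$ for $1\le l\le a$.

To derive one of these rules, fix the positions and instructions it mentions and leave holes everywhere else. The two templates have the same generic outputs. No position is contested, except possibly $p$ in (R1). So Lemma 5.3 applies, with equality for $P$ and reflexivity as the hypothesis. There are polynomially many choices of positions and instructions, so the three rules are feasibly derivable in general form.

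It remains to show that (R1)–(R3) imply coherence. This is a single library theorem, with the signature, $h$, $r$ and the function $T_t$ as variables.

**Dead code.** Suppose two programs agree on a set of positions that contains the last $r$ and is closed under use. Working from last to first, (R1) turns every other instruction into $\mathsf{make}\ b$. Both programs reach the same result, so they are $\sim$-related.

**Redirection.** Suppose positions $p<q$ of a regular program yield the same type. We claim that $\mathsf{copy}\ p$ and $\mathsf{copy}\ q$ can be exchanged at any later position. Such exchanges preserve regularity and all types. We use induction on $q$.

If position $q$ holds $\mathsf{copy}\ q'$, combine (R2) with the induction hypothesis for $p$ and $q'$.

Otherwise it holds $\mathsf{make}\ k$, with $k$ of arity $a$. By the induction hypothesis we may follow copies back from $p$, so assume that $p$ also holds a $\mathsf{make}$. Its constructor is then $k$, and regularity gives $p<q-a$. For $1\le l\le a$, position $q-l$ copies a position with the same type as $p-l$. The induction hypothesis lets us change this instruction to $\mathsf{copy}\ (p-l)$. Now apply (R3), and then undo these changes.

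**Conclusion.** Let $y,y'$ be the first $h$ instructions of $w,w'$, and let $o,o'$ be their last $r$ instructions. Let $\uparrow$ add $h$ to all copied positions. Then
$$w\;\sim\;y\cdot y'{\uparrow}\cdot o\;\sim\;y\cdot y'{\uparrow}\cdot o'{\uparrow}\;\sim\;y'\cdot y'{\uparrow}\cdot o'{\uparrow}.$$
The outer steps change dead code, and the middle step redirects the outputs. The same chain with $w'$ in place of $w$ ends in the same program. Hence $w\sim w'$. ∎

For a tuple $\bar c$ of codes of ground types, define $\lceil t\rceil(\bar c)=T_t(w)$, where the choice operator picks a short program $w$ with outputs $\bar c$. We write $\bar\sigma[\bar c]$ for the codes obtained by substituting $\bar c$ for $\bar\beta$ in $\bar\sigma$.

**Lemma 5.5 (Transfer).** *Let $\bar\sigma_1,\dots,\bar\sigma_q$ be $r$-tuples of types of size at most $N$, built from $\bar\beta$ and the constructors of $\Phi$. Let $P$ be a closed term without type variables. Given a derivation of $P(t_1\langle\bar\sigma_1\rangle,\dots,t_q\langle\bar\sigma_q\rangle)$, the formula*
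$$\forall\bar c\in\mathbb T_m^r.\ \ P\bigl(\lceil t_1\rceil(\bar\sigma_1[\bar c]),\dots,\lceil t_q\rceil(\bar\sigma_q[\bar c])\bigr)$$
*is feasibly derivable. So is the fact that each $\bar\sigma_e[\bar c]$ is the output of a short program.*

*Proof.* Let the template $u_e$ have holes at positions $1,\dots,h_0$, the last $r$ of which have the variables $\bar\beta$. After the holes, it builds the types $\bar\sigma_e$ node by node, using $a$ copies and one $\mathsf{make}$ for a node of arity $a$. This fits within the first $h$ positions. It is padded with $\mathsf{make}\ b$ up to position $2h$, and then copies $\bar\sigma_e$ to the outputs.

Every contested position lies beyond the holes. A tuple $\bar c\in\mathbb T_m^r$ has at most $rm$ distinct subexpressions, so some regular filling $z$ puts $\bar c$ in the last $r$ holes. Then $u_e[z]$ is short and has outputs $\bar\sigma_e[\bar c]$. Apply Lemmas 5.3 and 5.4. ∎

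### 5.3. Constructing the Model

Let $\mathrm{Sat}(\Phi,m)$ be the HOL formula, about the code of $\Phi$, stating that $\Phi_m$ has a model whose domains are sets of natural numbers.

**Theorem 5.6 (Reflection).** *A HOL derivation of $\mathrm{Sat}(\Phi,m)$ from the axioms $\Phi$, with definitions, can be computed in time polynomial in $N$ and $m$.*

*Proof.* We first define one type large enough to hold all the domains. Use type definitions to introduce
$$W_L(\alpha_1,\dots,\alpha_L)\cong\alpha_1\times\dots\times\alpha_L,\qquad W_j(\bar\alpha)\cong\prod_I W_{j+1}(\bar\alpha,I(\bar\alpha)),$$
where $I$ ranges over the instructions allowed at position $j+1$. Put $W=W_0$. Let $\mathsf{in}\langle\alpha\rangle:\alpha\to W$ be an injection chosen by the choice operator, if one exists. Let $\mathsf{fit}\langle\alpha\rangle$ state that $\mathsf{in}\langle\alpha\rangle$ is injective.

Each factor of a product of nonempty types injects into the product. For $j=L,\dots,0$ in turn, we therefore derive that if $W_j(\bar\alpha)$ injects into $W$, then $T_{\mathsf{fit},j}\langle\bar\alpha\rangle$ is true on all legal instruction lists. For $j=0$ the premise is trivial. Hence $\lceil\mathsf{fit}\rceil$ holds of the outputs of every short program.

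Let $D\langle\alpha\rangle$ be the range of $\mathsf{in}\langle\alpha\rangle$, and let $\mathsf{out}\langle\alpha\rangle$ be a left inverse of it whenever it is injective. For $f:\forall\bar\alpha.\ \bar\sigma\to\sigma$, put
$$\hat f\langle\bar\alpha\rangle=\lambda\bar x.\ \mathsf{in}\langle\sigma\rangle\bigl(f\langle\bar\alpha\rangle(\mathsf{out}\langle\sigma_1\rangle x_1,\dots,\mathsf{out}\langle\sigma_n\rangle x_n)\bigr).$$
Define $\hat p$ for predicates in the same way, omitting $\mathsf{in}$. The terms $D$, $\hat f$ and $\hat p$ have ground types, so they are expressions.

Take a sentence $\forall\bar\beta.\ \varphi$ of $\Phi$. Obtain $\varphi^W$ by replacing each symbol $s$ with $\hat s$, and each quantifier over $\sigma$ with one over $D\langle\sigma\rangle$. By induction on $\varphi$, we feasibly derive
$$\bigwedge_\sigma\mathsf{fit}\langle\sigma\rangle\ \to\ \varphi^W\land\bigwedge_\sigma D\langle\sigma\rangle\ne\emptyset\ \land\bigwedge_{f\langle\bar\tau\rangle}\forall\bar x.\ \hat f\langle\bar\tau\rangle(\bar x)\in D\langle\tau\rangle.$$
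Here $\sigma$ ranges over the types of the terms and quantified variables of $\varphi$, and $f\langle\bar\tau\rangle$ ranges over its function instances, with $\tau$ the result type.

This formula is a closed term without type variables applied to instances of expressions, so Lemma 5.5 applies. Its premise holds after transfer, by the second paragraph.

Interpret a ground type $\tau$ by $\lceil D\rceil(\tau)$ and a symbol instance $s\langle\bar\tau\rangle$ by $\lceil\hat s\rceil(\bar\tau)$. The transferred formulae say that this is a structure for the signature of $\Phi_m$. Unfolding the definition of satisfaction once along each $\varphi$, with $\bar c$ a variable, they also say that it is a model of $\Phi_m$. The Löwenheim–Skolem theorem yields $\mathrm{Sat}(\Phi,m)$. ∎

## 6. Reconstruction with Definitions: The Untyped Case

It remains to show that an open refutation depends only on types of polynomial size. This needs proof, because an ill-typed refutation may put any term in a type position, and that term could denote a huge type.

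Let $\Gamma_m$ consist of the instances of $\Gamma$ that replace the variables $\bar A$ by types from $\mathbb T_m$. The other variables remain universally quantified.

**Lemma 6.1 (Bounded Soundness).** *For each of the eight encodings, if $\Phi_{Nm}$ has a model, then $\Gamma_m$ has an infinite model.*

*Proof.* Construct a problem $\Phi^\circ$ as follows.

- Keep the order axioms.
- Replace every other sentence $\forall\bar\alpha.\ \varphi$ by $\forall\bar\alpha.\ \mathsf{small}_\varphi\langle\bar\alpha\rangle\to\varphi$, with a fresh predicate on types. Add $\mathsf{small}_\varphi\langle\bar\tau\rangle$ for all tuples $\bar\tau$ from $\mathbb T_m$.
- Add a fresh unary constructor $\mathsf s$ and a fresh binary predicate $\prec$ on types. Assert that $\prec$ is irreflexive and transitive and that $\alpha\prec\mathsf s(\alpha)$.

Take a model of $\Phi_{Nm}$. Keep the domains and symbols that occur in $\Phi_m$. Give every other ground type an infinite domain, and interpret the other symbol instances arbitrarily.

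Every ground instance of a type in $\mathrm{Inf}$ is now infinite: if it occurs in $\Phi_m$, then its order axioms belong to $\Phi_{Nm}$. So the predicates $<_\sigma$ can be reinterpreted to satisfy all order axioms. Let $\mathsf{small}_\varphi$ hold exactly on tuples from $\mathbb T_m$, and let $\prec$ mean "proper subexpression". All ground-type instances of $\Phi^\circ$ now hold, so $\Phi^\circ$ is satisfiable.

By (E1), the encoding of $\Phi^\circ$ has a model. The axioms for $\prec$ make it infinite. By (E2) and (E3), it satisfies all $\mathbb T_m$-instances of the encoding of $\Phi$. Choosing Skolem witnesses for these instances gives a model of $\Gamma_m$. ∎

**Lemma 6.2 (Small Types Suffice).** *If $\Gamma$ has an open refutation with splitting of size $n$, then $\Gamma_m$ has no infinite model for $m=4n^3+1$.*

*Proof.* Suppose $\mathcal M$ is such a model, with domain $E$. We construct a structure $\mathcal M'$ on $E$ that satisfies every ground instance of $\Gamma$ with fewer than $m$ distinct subterms, whether well-sorted or not. We then show that this contradicts the refutation.

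**Choosing codes.** Consider the operations on $E$ obtained from the function symbols other than constructors by filling their type positions from $\mathbb T_m$. There are finitely many. Let $\mathrm{cl}_i(X)$ be the set of elements obtainable from $X$ in at most $i$ rounds of these operations. Some finite $K$ bounds $|\mathrm{cl}_m(X)|$ whenever $|X|\le|\mathbb T_m|$.

For $\tau\in\mathbb T_m$, choose $\kappa(\tau)$ independently and uniformly from a finite subset of $E$ with more than $K|\mathbb T_m|$ elements. By the union bound, some choice satisfies
$$\kappa(\tau)\notin\mathrm{cl}_m\bigl(\kappa(\mathbb T_m\setminus\{\tau\})\bigr)\quad\text{for all }\tau\in\mathbb T_m.\tag{1}$$
In particular, $\kappa$ is injective. Define $\nu:E\to\mathbb T_m$ by $\nu(\kappa(\tau))=\tau$, and $\nu(e)=b$ elsewhere.

In $\mathcal M'$, a constructor $k$ maps $\bar e$ to $\kappa(k(\nu\bar e))$ if this type lies in $\mathbb T_m$, and to $\kappa(b)$ otherwise. Every other symbol acts as in $\mathcal M$, after each element $e$ in a type position is replaced by the $\mathcal M$-value of the term $\nu(e)$.

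**Small instances.** Let $t_1,\dots,t_l$, with $l<m$, list the subterms of a ground formula, with subterms first. Write $[t]$ for values in $\mathcal M'$, and put $S_i=\{b,\nu[t_1],\dots,\nu[t_i]\}$. We show by induction on $i$ that

- $S_i$ is closed under subexpressions;
- $[t_i]\in\mathrm{cl}_i(\kappa(S_i))$;
- $\nu[t_i]=k(\nu[\bar u])$ if $t_i=k(\bar u)$ for a constructor $k$.

If $t_i=k(\bar u)$, all proper subexpressions of $k(\nu[\bar u])$ lie in $S_{i-1}$. This type thus has at most $i+1\le m$ subexpressions, and the claims follow. Otherwise $[t_i]\in\mathrm{cl}_i(\kappa(S_{i-1}))$, and (1) forces $\nu[t_i]\in S_{i-1}$.

Suppose the formula is $\gamma\theta$ with $\gamma\in\Gamma$. By the third claim and (E2), its truth value in $\mathcal M'$ is that of $\gamma$ in $\mathcal M$ when each $A$ is replaced by $\nu[A\theta]$ and each other variable $X$ has the value $[X\theta]$. So it is true.

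**The refutation.** Consider ground substitutions for the variables of the refutation. Given a subterm-closed set $B$ of ground terms, call a substitution *$j$-small* if its range has at most $j$ distinct subterms outside $B$. Call a formula *$j$-true* if it holds in $\mathcal M'$ under all $j$-small substitutions.

Start with $B=\{b\}$. While some named formula has an $n^2$-small counterexample but no $0$-small one, add the subterms of that counterexample to $B$. This happens at most once for each name, so finally $|B|\le n^3+1$. Interpret a name as true exactly if its formula is $n^2$-true.

An $n^2$-small instance of an input line has at most $n^3+n^2+n+1<m$ subterms. The input lines are therefore $n^2$-true. So are the logical axioms and the splitting axioms.

Let $j\le n^2$. Modus ponens preserves $j$-truth. So does the splitting rule: if $p$ is false, change the substitution on the variables of $\chi$ to a $0$-small counterexample, which leaves it $j$-small and does not affect $\delta$. Finally, a line obtained by substitution from a $(j+n)$-true line is $j$-true.

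There are at most $n$ lines, so $\bot$ is $0$-true. This is absurd, since the substitution that maps every variable to $b$ is $0$-small. ∎

**Theorem 6.3 (Untyped Reconstruction).** *For each of the eight encodings, there is a polynomial-time algorithm that transforms a problem $\Phi$ and an open refutation of $\Gamma$, with or without splitting, into a HOL refutation of $\Phi$ with definitions.*

*Proof.* Lemmas 6.1 and 6.2 together form one library theorem: if $\pi$ is such a refutation of size $n$, then $\mathrm{Sat}(\Phi,N(4n^3+1))$ is false. Its premise can be checked in polynomial time, so it is feasibly derivable for the given input. Theorem 5.6 feasibly derives $\mathrm{Sat}(\Phi,N(4n^3+1))$ from $\Phi$. Together these yield $\bot$. ∎

**Remark 6.4.** Unfolding the definitions in this refutation increases its size at most exponentially in a polynomial of the input size. Theorem 4.3 is therefore tight up to the degree of that polynomial.

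The proof of Theorem 6.3 also applies beyond these encodings. It works for any certificates that can be checked in polynomial time, provided HOL proves that a certificate refutes $\Phi_m$ for some polynomially bounded $m$.

## 7. Quantified Lemmas

Theorem 6.3 does not extend to first-order calculi with arbitrary cuts. To see this, we move Orevkov's example [16] from terms to types.

Let $\mathrm{tow}(0)=0$ and $\mathrm{tow}(i+1)=2^{\mathrm{tow}(i)}$. The problem $\Omega_n$ has constructors $\mathsf 0$ and $\mathsf s$, a predicate $\mathsf E$ with three phantom arguments, and the axioms
$$\begin{array}{l}
\mathsf E\langle\alpha,\mathsf 0,\mathsf s(\alpha)\rangle\\
\mathsf E\langle\alpha,\beta,\gamma\rangle\land\mathsf E\langle\gamma,\beta,\delta\rangle\to\mathsf E\langle\alpha,\mathsf s(\beta),\delta\rangle\\
\lnot\mathsf E\langle\mathsf 0,\mathsf 0,\beta_1\rangle\lor\lnot\mathsf E\langle\mathsf 0,\beta_1,\beta_2\rangle\lor\dots\lor\lnot\mathsf E\langle\mathsf 0,\beta_{n-1},\beta_n\rangle
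\end{array}$$

**Theorem 7.1 (Non-Elementary Gap).** *Each of the eight encodings of $\Omega_n$ has a first-order refutation with cuts of size $2^{O(n)}$. Every HOL refutation of $\Omega_n$, even with polymorphic definitions, has size at least $\mathrm{tow}(n)$.*

*Proof.* **Upper bound.** The axioms contain no terms, so each encoding just turns their types into terms. Following Orevkov, put
$$J_0(X)=\top,\qquad J_{i+1}(X)=\forall Y.\ J_i(Y)\to\exists Z.\ J_i(Z)\land\mathsf E(Y,X,Z).$$
Each $J_i$ holds of $\mathsf 0$ and is closed under $\mathsf s$. For $J_{i+1}$, the first fact follows from the first axiom and the closure of $J_i$. The second follows by using $J_{i+1}(X)$ twice and then the second axiom.

Starting from $J_n(\mathsf 0)$ and taking $Y=\mathsf 0$ each time, we obtain $Z_1,\dots,Z_n$ that contradict the third axiom. This takes polynomially many steps on formulae of size $2^{O(n)}$.

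**Lower bound.** Interpret types as nonempty sets labelled with natural numbers. The constructors $\mathsf 0$ and $\mathsf s$ yield singletons, with $\mathsf s$ adding one to the label. Every constructor other than $\mathsf s$ gives the label $0$. Constants denote functions of their labelled type arguments. Let $\mathsf E$ hold of labels $x,y,z$ exactly when $x+2^y=z$.

Interpret the definitions in their order of introduction. If the set defining a type is empty at some arguments, use a singleton there. A constant definition then always holds, and the axiom of a type definition holds whenever its nonemptiness premise does.

The first two axioms of $\Omega_n$ always hold. The third holds whenever all type variables have labels below $\mathrm{tow}(n)$.

Suppose a refutation has lines of sizes $s_1,\dots,s_l$, with total size $s<\mathrm{tow}(n)$. By induction, line $i$ holds whenever all type variables have labels at most $s-(s_1+\dots+s_i)$. Indeed, only type instantiation changes the valuation at which a premise is needed, and it raises the largest label by at most the size of its conclusion. Hence the last line holds when all labels are $0$, which is impossible. ∎

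## 8. Related Work

The encodings and their soundness are due to Blanchette et al. [4], building on Claessen, Lillieström and Smallbone [6]. Blanchette and Popescu [5] formalised the monomorphic theory in Isabelle. Practical reconstruction replays the inferences of the Metis prover [17], and Bartl, Blanchette and Nipkow [2] improve it by exploiting the instantiations found in proofs. We know of no earlier polynomial bound for reconstructing ill-typed refutations of these encodings.

The recovery of many-sorted proofs from unsorted ones goes back to Herbrand, Schmidt and Wang. Oddsson [15] recounts this history and gives an effective translation for monomorphic guards with equality, which expands each quantifier over all sorts. Wick and McCune [20] and Beeson [3] identify paramodulation at variables as the source of ill-typed inferences.

The views of Section 3 combine three earlier ideas. These are the clones of [4, 6], the equality patterns of Nelson and Oppen [13], and Nour and Raffalli's device [14] of letting one untyped variable play a separate role in each sort. Section 4 is close in spirit to Navarro and Voronkov's exponential separation [12] of resolution from resolution with a generalisation rule. In our setting the role of that rule is played by ill-typed superposition, and the lower bound holds against HOL.

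That nested polymorphic definitions describe exponentially many instances is familiar from the complexity of ML typing [10]. Theorem 5.6 is an analogue for types of the short proofs of finite consistency statements surveyed by Pudlák [18]. Melham [11] and Homeier [9] obtain quantification over types by extending HOL, whereas Lemma 5.5 obtains a bounded form of it within HOL. The choice of codes in Lemma 6.2 is a simple free-set argument in the sense of Erdős and Hajnal [7]. The formulae and the upper bound of Section 7 are Orevkov's [16].

## 9. Conclusion

Every quantifier-free refutation of the encodings of [4] can be reconstructed in HOL in polynomial time, however ill-typed it is. The lower bounds show what this requires: the proof assistant must be allowed polymorphic definitions, and the prover must not be allowed arbitrary quantified lemmas.

The results concern the existence and size of proofs. They do not say that a given search strategy finds the short refutations of Section 4. The algorithms have not been implemented, and the polynomial in Theorem 6.3 has high degree. Theorem 3.3 is the more promising basis for a tool: once the prover keeps encoded types in their own sort, its refutations can be replayed line by line without extending the theory.
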